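\documentclass[11pt]{amsart}

\usepackage{amssymb, amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem*{Notation}{Notation}

\numberwithin{equation}{section}

\newcommand{\Order}{\mathcal{O}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\tensor}{\otimes}
\newcommand{\closure}[1]{\overline{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbf{G}_{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rank}{rk}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
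\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\title[The special value formula for one-motives]
{A short proof of the special value formula for one-motives over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Geisser and Suzuki for the leading
term at $s=1$ of the $L$-function of a one-motive over a global function
field. As in their work, the starting point is the known case of abelian
varieties. A local index count shows that the ratio of the two sides is
multiplicative in exact sequences of semi-abelian varieties. Tori and
lattices then reduce, by one and the same argument, to the class number
formula for curves.
\end{abstract}

\maketitle


\section{Introduction}

Let $K$ be the function field of a smooth, proper, geometrically connected
curve $S$ over $\F_{q}$, and let $M=[X\to G]$ be a $1$-motive over $K$.
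Here $X$ is a lattice in degree $-1$, and $G$ is an extension of an abelian
variety $A$ by a torus $T$. For a prime $l\nmid q$, put
\[
	P_{v}(M,t)=\det\bigl(1-\varphi_{v}t\mid V_{l}(M)(-1)^{I_{v}}\bigr),
	\qquad
	L(M,s)=\prod_{v}P_{v}(M,N(v)^{-s})^{-1}.
\]
Write $\mathcal{G}$ for the N\'eron model of $G$ over $S$ and
$\mathcal{G}^{0}$ for its identity component. The map $X\to G$ extends to
$\mathcal{X}=j_{\ast}X\to\mathcal{G}$, where $j\colon\Spec K\to S$. Let
$\mathcal{X}^{\Delta}\subseteq\mathcal{X}$ be the inverse image of
$\mathcal{G}^{0}$, and set
$\mathcal{M}^{\Delta}=[\mathcal{X}^{\Delta}\to\mathcal{G}^{0}]$.

If a bounded complex $\mathcal{F}$ of \'etale sheaves on $S$ has finitely
generated Weil-\'etale cohomology, let $\chi_{W}(S,\mathcal{F})$ be the
Euler characteristic of $H_{W}^{\ast}(S,\mathcal{F})$ with respect to cup
product with the generator $e\in H^{1}_{W}(\F_{q},\Z)$, and let
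\[
	r_{\mathcal{F}}=-\sum_{i}(-1)^{i}\,i\,\rank H^{i}_{W}(S,\mathcal{F}).
\]
We write $r_{M}$ for $r_{\mathcal{M}^{\Delta}}$. Our aim is a simpler proof
of the following theorem of Geisser and Suzuki \cite[Theorem 1.1]{GS22}.

\begin{Thm}\label{main}
If the Tate-Shafarevich group $\Sha(A)$ is finite, then all
$H_{W}^{i}(S,\mathcal{M}^{\Delta})$ are finitely generated, the order of
$L(M,s)$ at $s=1$ is $r_{M}$, and
\[
	\lim_{s\to1}\frac{L(M,s)}{(s-1)^{r_{M}}}
	=(-1)^{\rank X(K)}\cdot\chi_{W}(S,\mathcal{M}^{\Delta})^{-1}\cdot
	q^{\chi(S,\Lie\mathcal{G}^{0})}\cdot(\log q)^{r_{M}}.
\]
\end{Thm}

The case $M=A$ is the Birch and Swinnerton-Dyer formula of Kato and Trihan
\cite{KT03}, in the form given in the earlier paper \cite{GS20}. It is an
input to \cite{GS22}, and we too quote it without proof
(Theorem \ref{bsd}). What we simplify is the passage from abelian varieties
to $1$-motives.

In \cite{GS22}, the formula for a torus at $s=1$ is derived from a formula
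for its character lattice at $s=0$. This takes the duality theorems of
\cite{Gei12} and \cite{Suz19}, the functional equation of Artin
$L$-functions with its sign, and the conductor formula of Chai, Yu and
de Shalit \cite{CY01}. To join $T$ to $A$, one then needs Chai's theorem on
Lie algebras of N\'eron models \cite{Cha00} and an analysis of the
cohomology sheaves of $\mathcal{T}^{0}\to\mathcal{G}^{0}\to\mathcal{A}^{0}$.

We use none of these results. Instead of comparing the factors of the
formula one at a time, we show that the ratio of its two sides is
multiplicative in \emph{every} exact sequence of semi-abelian varieties
(Proposition \ref{mult}). This is a count of indices of congruence
subgroups. It joins $T$ to $A$. It also settles tori, since a positive
multiplicative invariant of tori is trivial once it is trivial on Weil
restrictions of $\Gm$. The same argument treats lattices, and it yields the
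formula for $\Z$-constructible sheaves \cite[Theorem 1.2]{GS22} as well.
Finite generation follows by dimension shifting, and the sign from the fact
that endomorphisms of abelian varieties have non-negative degree.

Several of the ideas are old. The plan of combining multiplicativity with
induction is that of the proof of the Tamagawa number formula for tori by
Ono \cite{Ono63} and Oesterl\'e \cite{Oes84}. The lemma on lattices behind
it is due to Swan \cite{Swa60}, \cite{Swa63}; we include a proof. Artin
induction was applied to Weil-\'etale special values by Tran \cite{Tra16}
and in \cite{GS22}. A.~Morin \cite{Mor22} applies it, together with Swan's
work and duality, to tori over number fields. Our index count is a form of
Fubini's theorem for Haar measures, which is also Chai's tool for finite
residue fields; Liu, Lorenzini and Raynaud \cite[Section 2]{LLR04} have a
geometric counterpart. Overkamp and Suzuki \cite[Introduction]{OS23} point
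out that $\chi(S,\Lie\mathcal{G}^{0})$ alone is not additive in general, and
they announce that the ratio of $q^{\chi(S,\Lie\mathcal{G}^{0})}$ to
$\chi_{W}$ is invariant under quasi-isomorphism. Proposition \ref{mult} is a
statement of this kind. Finally, we follow \cite{GS22} in the computation of
Euler factors in Proposition \ref{factor} and in the choice of the abelian
variety in Proposition \ref{sign}.

\begin{Notation}
We put $k=\F_{q}$ and $\closure{S}=S\times_{k}\closure{k}$. The Weil group
$W$ of $k$ is generated by the arithmetic Frobenius $\phi$, and
$\varphi=\phi^{-1}$. A place $v$ has residue field $k(v)$ of order $N(v)$,
inertia group $I_{v}$ and geometric Frobenius $\varphi_{v}$. Its henselian
and strictly henselian local rings are $\Order_{v}^{h}$ and
$\Order_{v}^{sh}$, and the latter has fraction field $K_{v}^{sh}$. N\'eron
models are locally of finite type \cite[Chapter 10]{BLR90}; their identity
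components are of finite type. For a bounded complex $C$ with finite
cohomology, $\chi(C)=\prod_{i}\#H^{i}(C)^{(-1)^{i}}$.

A sheaf $\mathcal{Z}$ on $S$ is $\Z$-constructible if its stalks are
finitely generated and it is locally constant on a dense open set. We put
\[
	L(\mathcal{Z},s)=\prod_{v}\det\bigl(1-\varphi_{v}N(v)^{-s}\mid
	\mathcal{Z}_{\closure{v}}\tensor\Q\bigr)^{-1}.
\]
All our $L$-functions are rational in $q^{-s}$ by Grothendieck's formula
\cite[Chapter VI, Section 13]{Mil80}. To record orders and leading
coefficients together, set
\[
	u=(s-1)\log q.
\]
We denote by $L^{\ast}(M,1)$ and $L^{\ast}(\mathcal{Z},0)$ the leading terms
of $L(M,s)$ and $L(\mathcal{Z},s-1)$ as Laurent series in $u$. They lie in
the group of monomials $cu^{r}$ with $c\in\R^{\times}$ and $r\in\Z$. The sign
of such a monomial is the sign of $c$, and $|cu^{r}|$ means $|c|u^{r}$.
\end{Notation}


\section{Weil-\'etale Euler characteristics}

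Let $\mathcal{F}$ be a bounded complex of \'etale sheaves on $S$. By
definition,
$R\Gamma_{W}(S,\mathcal{F})=R\Gamma(W,R\Gamma(\closure{S},\mathcal{F}))$, so
there are exact sequences
\begin{equation}\label{hs}
	0\to H^{i-1}(\closure{S},\mathcal{F})_{W}\to H^{i}_{W}(S,\mathcal{F})
	\to H^{i}(\closure{S},\mathcal{F})^{W}\to0.
\end{equation}
These groups vanish for almost all $i$, as $\closure{S}$ has finite
cohomological dimension for abelian sheaves. We need three general facts
from \cite[Corollary 5.2, Lemma 6.2]{Gei04}. The map $e$ is induced through
\eqref{hs} by the natural map from invariants to coinvariants. The complex
$(H^{\ast}_{W}(S,\mathcal{F})\tensor\Q,e)$ is exact. And there is a long
exact sequence
\begin{equation}\label{etw}
	\cdots\to H^{i}(S,\mathcal{F})\to H^{i}_{W}(S,\mathcal{F})\to
	H^{i-1}(S,\mathcal{F})\tensor\Q\to H^{i+1}(S,\mathcal{F})\to\cdots.
\end{equation}

We call $\mathcal{F}$ \emph{admissible} if all $H^{i}_{W}(S,\mathcal{F})$ are
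finitely generated, and then put
\[
	\chi^{\ast}(\mathcal{F})=\chi_{W}(S,\mathcal{F})\cdot u^{-r_{\mathcal{F}}}.
\]
If $R\Gamma(S,\mathcal{F})$ has finite cohomology, then by \eqref{etw} the
complex $\mathcal{F}$ is admissible and
$\chi^{\ast}(\mathcal{F})=\chi(R\Gamma(S,\mathcal{F}))$.

\begin{Lem}\label{triangle}
If two terms of a distinguished triangle
$\mathcal{F}_{1}\to\mathcal{F}_{2}\to\mathcal{F}_{3}\to\mathcal{F}_{1}[1]$
are admissible, then so is the third, and
$\chi^{\ast}(\mathcal{F}_{2})=\chi^{\ast}(\mathcal{F}_{1})\chi^{\ast}(\mathcal{F}_{3})$.
\end{Lem}

\begin{proof}
The first claim is clear. Put $C_{i}=(H^{\ast}_{W}(S,\mathcal{F}_{i}),e)$.
The maps of the long exact sequence commute with $e$ up to sign, so it
breaks into exact sequences of complexes
\begin{gather*}
	0\to D_{1}\to C_{1}\to D_{2}\to0,\qquad
	0\to D_{2}\to C_{2}\to D_{3}\to0,\\
	0\to D_{3}\to C_{3}\to D_{1}[1]\to0.
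\end{gather*}
After tensoring with $\Q$ the $C_{i}$ are exact, and so
$H^{n}(D_{1})\cong H^{n}(D_{3})\cong H^{n+1}(D_{2})\cong H^{n+2}(D_{1})$
rationally. Being bounded, the $D_{i}$ therefore have finite cohomology. On
bounded complexes of finitely generated groups with finite cohomology, the
invariant $\chi(D)\,u^{\sum(-1)^{n}n\rank D^{n}}$ is multiplicative in short
exact sequences and is inverted by the shift. Apply it to the three
sequences.
\end{proof}

We will often use the following remark. If $\sigma$ is an automorphism of
finite order of a finite-dimensional $\Q$-vector space, with fixed space of
dimension $\rho$, then
\begin{equation}\label{pos}
	\det(1-\sigma t)=(1-t)^{\rho}Q(t),\qquad Q(t)>0\ \text{ for all }t\ge0.
\end{equation}
Indeed, $Q(0)=1$, and the roots of $Q$ are roots of unity other than $1$.

The next two computations are standard; compare \cite{Lic05} and
\cite[Section 3]{GS22}.

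\begin{Prop}\label{points}
A $\Z$-constructible sheaf $\mathcal{Z}$ supported on finitely many closed
points is admissible, and $L^{\ast}(\mathcal{Z},0)=\chi^{\ast}(\mathcal{Z})$.
\end{Prop}

\begin{proof}
The group $Z=H^{0}(\closure{S},\mathcal{Z})$ is finitely generated, $\phi$
acts on it with finite order, and
$L(\mathcal{Z},s)=\det(1-\varphi q^{-s}\mid Z\tensor\Q)^{-1}$. The
Weil-\'etale complex is $e\colon Z^{W}\to Z_{W}$ in degrees $0$ and $1$, so
$r_{\mathcal{Z}}=\rank Z^{W}$. The kernel $Z^{W}\cap(\phi-1)Z$ and the
cokernel $Z/(Z^{W}+(\phi-1)Z)$ of $e$ are isomorphic to the kernel and
cokernel of $\phi-1$ on $Z'=Z/Z^{W}$. Hence
$\chi_{W}(S,\mathcal{Z})=|\det(1-\varphi\mid Z'\tensor\Q)|^{-1}$. The
determinant is positive by \eqref{pos}, and $1-q^{1-s}$ has leading term $u$.
\end{proof}

\begin{Prop}\label{curves}
Let $\pi\colon S'\to S$ be the normalization of $S$ in a finite separable
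extension of $K$. Then $\pi_{\ast}\Z$ and $\pi_{\ast}\Gm$ are admissible, and
the leading terms of $\zeta(S',s-1)$ and $\zeta(S',s)$ at $s=1$ are
\[
	-\chi^{\ast}(\pi_{\ast}\Z)\qquad\text{and}\qquad
	q^{\chi(S,\pi_{\ast}\Order_{S'})}\cdot\chi^{\ast}(\pi_{\ast}\Gm)^{-1}.
\]
\end{Prop}

\begin{proof}
Let $S'$ have genus $g'$, class number $h$ and constant field $k'$ of degree
$f$ over $k$. Put $J=\Pic^{0}_{S'/k}$ and $B=\Res_{k'/k}\Gm$. By Lang's
theorem, $\phi-1$ is surjective on $J(\closure{k})$ and on $B(\closure{k})$,
with kernels of orders $h$ and $q^{f}-1$. So it is injective on their
profinite Tate modules, with cokernels of the same orders. The components of
$\closure{S'}=S'\times_{k}\closure{k}$ give a permutation module $\Z^{f}$, for
which the map from invariants to coinvariants is $f\colon\Z\to\Z$.

The non-zero cohomology groups of $\Gm$ on $\closure{S'}$ are
$B(\closure{k})$ and an extension of $\Z^{f}$ by $J(\closure{k})$. Those of
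$\Z$ are $\Z^{f}$ in degree $0$ and the Pontryagin duals of the Tate modules
of $J$ and $B$ in degrees $2$ and $3$. Thus \eqref{hs} gives
\[
\begin{array}{c|cccc}
	i&0&1&2&3\\ \hline
	H^{i}_{W}(S,\pi_{\ast}\Z)&\Z&\Z&\text{order }h&\text{order }q^{f}-1\\
	H^{i}_{W}(S,\pi_{\ast}\Gm)&k'^{\times}&\Pic(S')&\Z&0
\end{array}
\]
and in each row $e$ is multiplication by $f$ between the two torsion-free
quotients of rank one. Hence
\[
	\chi^{\ast}(\pi_{\ast}\Z)=\chi^{\ast}(\pi_{\ast}\Gm)^{-1}
	=\frac{h}{f(q^{f}-1)}\,u^{-1}.
\]
On the other hand, $\zeta(S',s)=P(t)/((1-t)(1-q^{f}t))$ with $t=q^{-fs}$,
where $P(1)=h$ and $P(q^{-f})=hq^{-fg'}$ by the class number formula. Since
$\chi(S,\pi_{\ast}\Order_{S'})=f(1-g')$, both claims follow.
\end{proof}


\section{Exact sequences of semi-abelian varieties}

For a semi-abelian variety $G$ over $K$ with $\mathcal{G}^{0}$ admissible,
define
\[
	\delta(G)=L^{\ast}(G,1)\cdot\chi^{\ast}(\mathcal{G}^{0})\cdot
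	q^{-\chi(S,\Lie\mathcal{G}^{0})}.
\]
The formula of Theorem \ref{main} for $M=G$ says that $\delta(G)=1$. In this
section we prove that $\delta$ is multiplicative.

We first recall the well-known description of the Euler factors. There is an
exact sequence
\begin{equation}\label{comp}
	0\to\mathcal{G}^{0}(\Order_{v}^{sh})\to G(K_{v}^{sh})\to\Phi_{v}\to0,
\end{equation}
and the component group $\Phi_{v}$ is finitely generated
\cite[Proposition 3.5]{HN11}. Multiplication by $l$ on $\mathcal{G}^{0}$ is
\'etale and surjective. Hence $\mathcal{G}^{0}(\Order_{v}^{sh})$ is
$l$-divisible and has the same $l$-power torsion as the special fiber
$\mathcal{G}^{0}_{v}$. As $T_{l}(\Phi_{v})=0$, we get
$V_{l}(G)^{I_{v}}=V_{l}(\mathcal{G}_{v}^{0})$. It follows that $P_{v}(G,t)$
has rational coefficients independent of $l$, and that
\begin{equation}\label{count}
	P_{v}(G,N(v)^{-1})
	=\det\bigl(1-\varphi_{v}\mid V_{l}(\mathcal{G}_{v}^{0})\bigr)
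	=\frac{\#\mathcal{G}^{0}(k(v))}{N(v)^{\dim G}}.
\end{equation}
Indeed, the theorems of Chevalley and Lang reduce these assertions about
$V_{l}(\mathcal{G}_{v}^{0})$ to the classical cases of a torus, a unipotent
group and an abelian variety over $k(v)$.

\begin{Lem}\label{index}
Let $R=\Order_{v}^{h}$, and let
$\mathcal{H}_{\bullet}=[\mathcal{H}_{0}\to\mathcal{H}_{1}\to\mathcal{H}_{2}]$
be a complex, in degrees $0,1,2$, of smooth separated commutative $R$-group
schemes of finite type. Suppose that the generic fibers form a short exact
sequence $0\to H_{0}\to H_{1}\to H_{2}\to0$. Then
$\mathcal{H}_{\bullet}(R)$ has finite cohomology, and
\[
	\chi(\mathcal{H}_{\bullet}(R))=\chi(\Lie\mathcal{H}_{\bullet})\cdot
	\prod_{i}\#\mathcal{H}_{i}(k(v))^{(-1)^{i}}.
\]
\end{Lem}

\begin{proof}
We construct an exact subcomplex of finite index. Let $F$ be the fraction
field of $R$ and $\varpi$ a uniformizer, and put
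$\mathfrak{h}_{i}=\Lie\mathcal{H}_{i}$. The map $H_{1}\to H_{2}$ is smooth,
so $\mathfrak{h}_{\bullet}\tensor F$ is exact. Choose lattices
$\Lambda_{i}\subseteq\mathfrak{h}_{i}$ that form an exact sequence: take any
small enough $\Lambda_{1}$, together with its inverse image in $\Lie H_{0}$
and its image in $\Lie H_{2}$. Fix $c\ge0$ with
$\varpi^{c}\mathfrak{h}_{i}\subseteq\Lambda_{i}$ for all $i$.

For $n\ge1$, let $\mathcal{H}_{i}(n)$ be the kernel of the surjection
$\mathcal{H}_{i}(R)\to\mathcal{H}_{i}(R/\varpi^{n})$. The ideal
$(\varpi^{n})$ of $R/\varpi^{2n}$ has square zero, so there is a functorial
surjective homomorphism
\[
	\lambda_{n}\colon\mathcal{H}_{i}(n)\to
	\varpi^{n}\mathfrak{h}_{i}/\varpi^{2n}\mathfrak{h}_{i}.
\]
In local coordinates at the origin, it is reduction modulo $\varpi^{2n}$. For
$n>c$, put
\[
	B_{i}^{n}=\lambda_{n}^{-1}
	(\varpi^{n}\Lambda_{i}/\varpi^{2n}\mathfrak{h}_{i}).
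\]
These groups form a subcomplex $B^{n}_{\bullet}$ of
$\mathcal{H}_{\bullet}(R)$. Since
$\varpi^{2n}\mathfrak{h}_{i}\subseteq\varpi^{n+1}\Lambda_{i}$ and
$\lambda_{n+1}\equiv\lambda_{n}$ modulo $\varpi^{2n}$, the map $\lambda_{n}$
identifies $B^{n}_{\bullet}/B^{n+1}_{\bullet}$ with the exact complex
$\varpi^{n}\Lambda_{\bullet}/\varpi^{n+1}\Lambda_{\bullet}$. So
$B^{m}_{\bullet}\into B^{n}_{\bullet}$ is a quasi-isomorphism for all $m\ge n$.

For large $m$, this inclusion is also zero on cohomology. To see this, note
that the $B_{i}^{m}$ form a basis of open neighborhoods of $0$ in $H_{i}(F)$.
The map $H_{0}(F)\to H_{1}(F)$ is a topological embedding. The map
$H_{1}(F)\to H_{2}(F)$ is open, by the implicit function theorem over the
henselian field $F$ \cite[Section 3.1]{GGM14}. So for large $m$ we have
$B_{1}^{m}\cap H_{0}(F)\subseteq B_{0}^{n}$, and $B_{2}^{m}$ lies in the image
of $B_{1}^{n}$. We conclude that $B^{n}_{\bullet}$ is exact.

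Therefore $\chi(\mathcal{H}_{\bullet}(R))$ is the alternating product of the
indices
\[
	[\mathcal{H}_{i}(R):B_{i}^{n}]=\#\mathcal{H}_{i}(k(v))\cdot
	N(v)^{(n-1)\dim H_{i}}\cdot[\mathfrak{h}_{i}:\Lambda_{i}].
\]
The middle factors cancel. The last ones contribute
$\chi(\mathfrak{h}_{\bullet}/\Lambda_{\bullet})=\chi(\mathfrak{h}_{\bullet})$.
\end{proof}

\begin{Prop}\label{mult}
Let $0\to G_{0}\to G_{1}\to G_{2}\to0$ be an exact sequence of semi-abelian
varieties over $K$. Then the complex
$\mathcal{C}=[\mathcal{G}_{0}^{0}\to\mathcal{G}_{1}^{0}\to\mathcal{G}_{2}^{0}]$,
in degrees $0,1,2$, has finite Weil-\'etale cohomology. If two of the
$\mathcal{G}_{i}^{0}$ are admissible, then so is the third, and
$\delta(G_{1})=\delta(G_{0})\delta(G_{2})$.
\end{Prop}

\begin{proof}
Outside a finite set $\Sigma$ of places,
$\mathcal{G}_{1}^{0}\to\mathcal{G}_{2}^{0}$ is smooth and surjective with
kernel $\mathcal{G}_{0}^{0}$. There the sequences of \'etale sheaves, of Lie
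algebras and of fibers are exact. For $n>0$ we have
$H^{n}(\Order_{v}^{h},\mathcal{G}_{i}^{0})=H^{n}(k(v),\mathcal{G}^{0}_{i,v})=0$
by \cite[Chapter III, Remark 3.11]{Mil80} and Lang's theorem. Hence
\[
	R\Gamma(S,\mathcal{C})
	=\bigoplus_{v\in\Sigma}R\Gamma(\Order_{v}^{h},\mathcal{C})
	=\bigoplus_{v\in\Sigma}\mathcal{G}^{0}_{\bullet}(\Order_{v}^{h}).
\]
By Lemma \ref{index} and \eqref{count}, this has finite cohomology, and
\[
	\chi^{\ast}(\mathcal{C})=
	\prod_{v\in\Sigma}\chi(\Lie\mathcal{G}^{0}_{\bullet}\tensor\Order_{v}^{h})
	\cdot\prod_{v\in\Sigma}\prod_{i}P_{v}(G_{i},N(v)^{-1})^{(-1)^{i}}.
\]
The complex of vector bundles $\Lie\mathcal{G}^{0}_{\bullet}$ is exact outside
$\Sigma$, so the first product is
$q^{\sum(-1)^{i}\chi(S,\Lie\mathcal{G}_{i}^{0})}$. The Euler factors of
$\prod_{i}L(G_{i},s)^{(-1)^{i}}$ outside $\Sigma$ are $1$, so the second
product is the inverse of $\prod_{i}L^{\ast}(G_{i},1)^{(-1)^{i}}$. Finally,
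Lemma \ref{triangle} gives the claim on admissibility and shows that
$\chi^{\ast}(\mathcal{C})=\prod_{i}\chi^{\ast}(\mathcal{G}_{i}^{0})^{(-1)^{i}}$.
Thus $\prod_{i}\delta(G_{i})^{(-1)^{i}}=1$.
\end{proof}


\section{$L$-values for $\Z$-constructible sheaves and tori}

For an admissible $\Z$-constructible sheaf, put
$\delta(\mathcal{Z})=L^{\ast}(\mathcal{Z},0)/\chi^{\ast}(\mathcal{Z})$. This is
multiplicative in short exact sequences by Lemma \ref{triangle}. We now
compute $\delta$ for these sheaves and for tori simultaneously, using the
following result of Swan.

\begin{Lem}\label{swan}
Let $\Gamma$ be a finite group. Let $d$ be a function from isomorphism classes
of $\Gamma$-lattices to a torsion-free abelian group, additive in short exact
sequences. If $d(\Z[\Gamma/C])=0$ for all cyclic subgroups $C$, then $d=0$.
\end{Lem}

\begin{proof}
Write a finitely generated $\Gamma$-module $E$ as a quotient $L/L'$ of
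lattices, and set $d(E)=d(L)-d(L')$. If also $E=L_{1}/L_{1}'$, then
$L\times_{E}L_{1}$ is an extension both of $L$ by $L_{1}'$ and of $L_{1}$ by
$L'$, so $d(E)$ is well defined. Taking inverse images of submodules in $L$
shows that the extended function is additive.

By Artin's induction theorem \cite[Section 13.1, Theorem 30]{Ser77}, every
lattice $X$ fits into an exact sequence
\begin{equation}\label{artin}
	0\to X^{n}\oplus P'\to P\to Q\to0,
\end{equation}
where $n\ge1$, the module $Q$ is finite, and $P$ and $P'$ are sums of lattices
$\Z[\Gamma/C]$ with $C$ cyclic. So it is enough to prove $d(E)=0$ for finite $E$.

Suppose first that $E=\Ind_{C}^{\Gamma}E_{0}$ with $C$ cyclic. We may assume
that $E_{0}$ is simple. Then $E_{0}=O/\mathfrak{p}$, where $O$ is a quotient of
$\Z[C]$ that is a ring of cyclotomic integers, and $\mathfrak{p}$ is a maximal
ideal. Some power $\mathfrak{p}^{h}$ with $h\ge1$ is principal, and
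$O/\mathfrak{p}^{h}$ has $h$ composition factors, all isomorphic to $E_{0}$.
Hence
$h\,d(E)=d(\Ind_{C}^{\Gamma}O)-d(\Ind_{C}^{\Gamma}\mathfrak{p}^{h})=0$.

In general we may assume that $E$ is killed by a prime $\ell$. Reduce
\eqref{artin} for $X=\Z$ modulo $\ell$, and tensor over $\F_{\ell}$ with $E$.
This gives an exact sequence
\[
	0\to Q[\ell]\tensor E\to E^{n}\oplus(P'\tensor E)\to P\tensor E
	\to(Q/\ell)\tensor E\to0.
\]
The outer terms have the same composition factors, because $Q[\ell]$ and
$Q/\ell$ do. The modules $P\tensor E$ and $P'\tensor E$ are sums of finite
modules induced from cyclic subgroups. Hence $n\,d(E)=0$.
\end{proof}

\begin{Prop}\label{abs}
Let $\mathcal{Z}$ be a $\Z$-constructible sheaf on $S$ and $T$ a torus over $K$.
Then $\mathcal{Z}$ and $\mathcal{T}^{0}$ are admissible, and
$|\delta(\mathcal{Z})|=|\delta(T)|=1$.
\end{Prop}

\begin{proof}
Choose a finite Galois extension $K'/K$ with group $\Gamma$ that splits $T$, and
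a dense open $\iota\colon U\into S$ over which $K'$ is unramified, such that
$\mathcal{Z}|_{U}$ is the locally constant sheaf $Z_{U}$ attached to a finitely
generated $\Gamma$-module $Z$. For a $\Gamma$-lattice $X$, let $T_{X}$ be the
torus with cocharacter lattice $X$. Let the pair $(\mathcal{F}(X),\delta(X))$
stand for either
\[
	\bigl(\iota_{!}X_{U},\ \delta(\iota_{!}X_{U})\bigr)\qquad\text{or}\qquad
	\bigl(\mathcal{T}_{X}^{0},\ \delta(T_{X})\bigr).
\]
Both choices have the following two properties.
\begin{enumerate}
\item[(a)] If $0\to X_{0}\to X_{1}\to X_{2}\to0$ is exact, then the complex
$\mathcal{F}(X_{\bullet})$ has finite Weil-\'etale cohomology, and
$\delta(X_{1})=\delta(X_{0})\delta(X_{2})$ when all three are defined.
\item[(b)] If $X=\Z[\Gamma/H]$ for a subgroup $H$, then $\mathcal{F}(X)$ is
admissible and $|\delta(X)|=1$.
\end{enumerate}
Property (a) is the exactness of $\iota_{!}$ in the first case, and
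Proposition \ref{mult} in the second. For (b), let $\pi\colon S'\to S$ be the
normalization in the fixed field of $H$. In the first case, $\iota_{!}X_{U}$ is
a subsheaf of $\pi_{\ast}\Z$ with quotient supported on $S\setminus U$, and
$L(\pi_{\ast}\Z,s)=\zeta(S',s)$. In the second case,
$\mathcal{T}_{X}^{0}=\Res_{S'/S}\Gm$, since Weil restriction preserves N\'eron
models \cite[Sections 7.6, 10.1]{BLR90} and $\Res_{S'/S}\Gm$ has connected
fibers. Its Lie algebra is $\pi_{\ast}\Order_{S'}$, and $L(T_{X},s)=\zeta(S',s)$.
So (b) follows from Propositions \ref{points} and \ref{curves}.

Every lattice $X$ embeds into the free $\Z[\Gamma]$-module $P=X\tensor\Z[\Gamma]$
with a lattice $X'$ as quotient. By (a), the group
$H^{n}_{W}(S,\mathcal{F}(X))$ is finitely generated as soon as
$H^{n}_{W}(S,\mathcal{F}(P))$ and $H^{n-1}_{W}(S,\mathcal{F}(X'))$ are. By (b)
and induction on $n$, starting in negative degrees, every $\mathcal{F}(X)$ is
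admissible. Now Lemma \ref{swan} applies to $|\delta|$, which takes values in the
torsion-free group $\R_{>0}\cdot u^{\Z}$. Hence $|\delta(X)|=1$ for all $X$.

This proves the claims for $T$. They hold for $\iota_{!}Z_{U}$, because $Z$ is
the quotient of one lattice by another. They then hold for $\mathcal{Z}$, by
Proposition \ref{points} applied to $\mathcal{Z}/\iota_{!}Z_{U}$.
\end{proof}

\begin{Prop}\label{sign}
The sign of $L^{\ast}(T,1)$ is positive. The sign of $L^{\ast}(\mathcal{Z},0)$ is
$(-1)^{\rho}$, where $\rho=\rank\mathcal{Z}(K)$ is the rank of the Galois
invariants of the generic stalk.
\end{Prop}

\begin{proof}
Since $V_{l}(T)(-1)$ is the cocharacter lattice tensored with $\Q_{l}$, the Euler
product for $L(T,s)$ converges for $s>1$, and its factors are positive by
\eqref{pos}.

The Euler factors of $L(\mathcal{Z},s)$ are likewise positive for $s>0$. We may
change finitely many of them, and so assume that $\mathcal{Z}=j_{\ast}X$ for a
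lattice $X$. Let $\pi\colon S'\to S$ be the normalization in a finite Galois
extension with group $\Gamma$ that splits $X$. Then
$\mathcal{Z}\tensor\Q_{l}=(\pi_{\ast}\Q_{l}\tensor X)^{\Gamma}$. With $t=q^{-s}$,
Grothendieck's formula reads
\[
	L(\mathcal{Z},s)=\frac{Q_{1}(t)}{Q_{0}(t)Q_{0}(qt)},\qquad
	Q_{i}(t)=\det\bigl(1-\varphi t\mid
	(H^{i}(\closure{S'},\Q_{l})\tensor X)^{\Gamma}\bigr),
\]
where we have used $H^{2}=H^{0}(-1)$. The polynomial $Q_{0}$ is that of $\varphi$
on $X(K\closure{k})\tensor\Q$. By \eqref{pos}, the denominator has sign
$(-1)^{\rho}$ for $0<s<1$.

It remains to see that $Q_{1}(t)\ge0$ for real $t$. The group $\Gamma$ acts on the
abelian variety $B=\Pic^{0}_{S'/k}\tensor X$ over $k$, and
$H^{1}(\closure{S'},\Q_{l})\tensor X=V_{l}(B)(-1)$. On this space, $\varphi$ acts
as $q$ times the inverse of the Frobenius endomorphism. Thus $\varphi$ and the
projector $\epsilon=(\#\Gamma)^{-1}\sum_{\gamma}\gamma$ are given by commuting
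elements of $\End(B)\tensor\Q$. For rational $t$, we get from
\cite[Section 19, Theorem 4]{Mum70} that
\[
	Q_{1}(t)=\det\bigl(1-t\varphi\epsilon\mid V_{l}(B)(-1)\bigr)
	=\deg(1-t\varphi\epsilon)\ge0.
\]
By continuity, the same holds for real $t$.
\end{proof}

As $\chi^{\ast}$ has positive sign, the last two propositions combine to give the
following.

\begin{Thm}\label{toric}
For every torus $T$ over $K$ and every $\Z$-constructible sheaf $\mathcal{Z}$ on
$S$, the sheaves $\mathcal{T}^{0}$ and $\mathcal{Z}$ are admissible, and
\[
	\delta(T)=1,\qquad
	L^{\ast}(\mathcal{Z},0)=(-1)^{\rank\mathcal{Z}(K)}\chi^{\ast}(\mathcal{Z}).
\]
\end{Thm}


\section{$1$-motives}

Let $M=[X\to G]$ be as in the introduction, and denote the map $X\to G$ by
$\alpha$. Here is the result on abelian varieties that we quote. It is
\cite[Theorem 1.1]{GS20}, in the version for $\mathcal{A}^{0}$ stated directly
after it, and it rests on \cite{KT03}.

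\begin{Thm}\label{bsd}
If $\Sha(A)$ is finite and $r=\rank A(K)$, then $\mathcal{A}^{0}$ is admissible
and
\[
	L^{\ast}(A,1)=\chi_{W}(S,\mathcal{A}^{0})^{-1}\cdot
	q^{\chi(S,\Lie\mathcal{A}^{0})}\cdot u^{r}.
\]
\end{Thm}

The group $\mathcal{A}^{0}(S)$ has finite index in $A(K)$, and
$H^{i}(S,\mathcal{A}^{0})\tensor\Q=H^{i}(K,A)\tensor\Q=0$ for $i>0$. So
$r_{\mathcal{A}^{0}}=r$ by \eqref{etw}, and the theorem says that $\delta(A)=1$.

\begin{Prop}\label{factor}
The sheaf $\mathcal{X}^{\Delta}$ is $\Z$-constructible with generic fiber $X$, and
$L(M,s)=L(G,s)\cdot L(\mathcal{X}^{\Delta},s-1)$.
\end{Prop}

\begin{proof}
Take a connected finite \'etale cover $U'$ of a dense open $U\subseteq S$ that
trivializes $X$. The finitely many generators of $X$ give sections of
$\mathcal{G}$ over $U'$. After shrinking $U$, they lie in the open subscheme
$\mathcal{G}^{0}$. Then $\mathcal{X}^{\Delta}=\mathcal{X}$ over $U$, which proves
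the first claim.

Fix $v$, put $F=K_{v}^{sh}$, and consider the exact sequence
\[
	0\to T_{l}(G)^{I_{v}}\to T_{l}(M)^{I_{v}}\to X(F)\tensor\Z_{l}.
\]
Let $x\in X(F)\tensor\Z_{l}$, and choose $x_{n}\in X(F)$ congruent to $x$ modulo
$l^{n}$. The fiber of $T_{l}(M)/l^{n}\to X/l^{n}$ over $x_{n}$ is the finite Galois
set of solutions $g$ of $l^{n}g=\alpha(x_{n})$. By compactness, $x$ lifts to
$T_{l}(M)^{I_{v}}$ if and only if $\alpha(x_{n})\in l^{n}G(F)$ for all $n$. The first
term of \eqref{comp} is $l$-divisible, so $G(F)/l^{n}=\Phi_{v}/l^{n}$. Since
$\Phi_{v}$ is finitely generated, the condition says that $x$ maps to zero in
$\Phi_{v}\tensor\Z_{l}$. The kernel of $X(F)\to\Phi_{v}$ is the stalk
$\mathcal{X}^{\Delta}_{\closure{v}}$, so we obtain an exact sequence
\[
	0\to V_{l}(G)^{I_{v}}\to V_{l}(M)^{I_{v}}\to
	\mathcal{X}^{\Delta}_{\closure{v}}\tensor\Q_{l}\to0.
\]
The twist by $\Q_{l}(-1)$ multiplies $\varphi_{v}$ by $N(v)$, which accounts for
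the shift from $s$ to $s-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{mult} to $0\to T\to G\to A\to0$. By Theorems \ref{toric}
and \ref{bsd}, the sheaf $\mathcal{G}^{0}$ is admissible and
$\delta(G)=\delta(T)\delta(A)=1$. By Theorem \ref{toric} and Lemma \ref{triangle},
the cone $\mathcal{M}^{\Delta}$ of $\mathcal{X}^{\Delta}\to\mathcal{G}^{0}$ is
admissible too, with
$\chi^{\ast}(\mathcal{M}^{\Delta})=\chi^{\ast}(\mathcal{G}^{0})/\chi^{\ast}(\mathcal{X}^{\Delta})$.
Proposition \ref{factor} now gives
\begin{align*}
	L^{\ast}(M,1)
	&=q^{\chi(S,\Lie\mathcal{G}^{0})}\chi^{\ast}(\mathcal{G}^{0})^{-1}\cdot
	(-1)^{\rank X(K)}\chi^{\ast}(\mathcal{X}^{\Delta})\\
	&=(-1)^{\rank X(K)}\cdot\chi_{W}(S,\mathcal{M}^{\Delta})^{-1}\cdot
	q^{\chi(S,\Lie\mathcal{G}^{0})}\cdot u^{r_{M}}.
\end{align*}
As $u=(s-1)\log q$, this gives both the order of vanishing and the leading
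coefficient.
\end{proof}

\begin{Rem}
The explicit value of $r_{M}$ can be read off from the proof. Let $Y$ be the
character lattice of $T$. By Theorem \ref{toric}, the numbers $r_{\mathcal{X}}$ and
$-r_{\mathcal{T}^{0}}$ are the orders of the poles of $L(\mathcal{X},s)$ at $0$ and
of $L(T,s)$ at $1$. These are $\rank X(K)$ and $\rank Y(K)$, by \eqref{artin} and
Proposition \ref{curves}. Since
$r_{M}=r_{\mathcal{A}^{0}}+r_{\mathcal{T}^{0}}-r_{\mathcal{X}}+r_{\mathcal{X}/\mathcal{X}^{\Delta}}$,
we find
\[
	r_{M}=\rank A(K)-\rank Y(K)-\rank X(K)
	+\sum_{v}\rank(\mathcal{X}/\mathcal{X}^{\Delta})(k(v)).
\]
\end{Rem}


\begin{thebibliography}{GGM14}

\bibitem[BLR90]{BLR90}
S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[Cha00]{Cha00}
C.-L.~Chai, \emph{N\'eron models for semiabelian varieties: congruence and change
of base field}, Asian J. Math. \textbf{4} (2000), 715--736.

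\bibitem[CY01]{CY01}
C.-L.~Chai and J.-K.~Yu, \emph{Congruences of N\'eron models for tori and the Artin
conductor}, with an appendix by E.~de Shalit, Ann. of Math. \textbf{154} (2001),
347--382.

\bibitem[GGM14]{GGM14}
O.~Gabber, P.~Gille and L.~Moret-Bailly, \emph{Fibr\'es principaux sur les corps
valu\'es hens\'eliens}, Algebr. Geom. \textbf{1} (2014), 573--612.

\bibitem[Gei04]{Gei04}
T.~Geisser, \emph{Weil-\'etale cohomology over finite fields}, Math. Ann.
\textbf{330} (2004), 665--692.

\bibitem[Gei12]{Gei12}
T.~Geisser, \emph{Duality for $\Z$-constructible sheaves on curves over finite
fields}, Doc. Math. \textbf{17} (2012), 989--1002.

\bibitem[GS20]{GS20}
T.~H.~Geisser and T.~Suzuki, \emph{A Weil-\'etale version of the Birch and
Swinnerton-Dyer formula over function fields}, J. Number Theory \textbf{208}
(2020), 367--389; arXiv:1812.03619.

\bibitem[GS22]{GS22}
T.~H.~Geisser and T.~Suzuki, \emph{Special values of $L$-functions of one-motives
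over function fields}, J. Reine Angew. Math. \textbf{793} (2022), 281--304;
arXiv:2009.14504.

\bibitem[HN11]{HN11}
L.~H.~Halle and J.~Nicaise, \emph{Motivic zeta functions of abelian varieties, and
the monodromy conjecture}, Adv. Math. \textbf{227} (2011), 610--653.

\bibitem[KT03]{KT03}
K.~Kato and F.~Trihan, \emph{On the conjectures of Birch and Swinnerton-Dyer in
characteristic $p>0$}, Invent. Math. \textbf{153} (2003), 537--592.

\bibitem[Lic05]{Lic05}
S.~Lichtenbaum, \emph{The Weil-\'etale topology on schemes over finite fields},
Compos. Math. \textbf{141} (2005), 689--702.

\bibitem[LLR04]{LLR04}
Q.~Liu, D.~Lorenzini and M.~Raynaud, \emph{N\'eron models, Lie algebras, and
reduction of curves of genus one}, Invent. Math. \textbf{157} (2004), 455--518.

\bibitem[Mil80]{Mil80}
J.~S.~Milne, \emph{\'Etale cohomology}, Princeton University Press, 1980.

\bibitem[Mor22]{Mor22}
A.~Morin, \emph{Tori over number fields and special values at $s=1$},
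arXiv:2210.09102.

\bibitem[Mum70]{Mum70}
D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[Oes84]{Oes84}
J.~Oesterl\'e, \emph{Nombres de Tamagawa et groupes unipotents en caract\'eristique
$p$}, Invent. Math. \textbf{78} (1984), 13--88.

\bibitem[Ono63]{Ono63}
T.~Ono, \emph{On the Tamagawa number of algebraic tori}, Ann. of Math. \textbf{78}
(1963), 47--73.

\bibitem[OS23]{OS23}
O.~Overkamp and T.~Suzuki, \emph{Chai's conjectures on base change conductors},
arXiv:2310.01289.

\bibitem[Ser77]{Ser77}
J.-P.~Serre, \emph{Linear representations of finite groups}, Springer, 1977.

\bibitem[Suz19]{Suz19}
T.~Suzuki, \emph{N\'eron models of $1$-motives and duality}, Kodai Math. J.
\textbf{42} (2019), 431--475.

\bibitem[Swa60]{Swa60}
R.~G.~Swan, \emph{Induced representations and projective modules}, Ann. of Math.
\textbf{71} (1960), 552--578.

\bibitem[Swa63]{Swa63}
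R.~G.~Swan, \emph{The Grothendieck ring of a finite group}, Topology \textbf{2}
(1963), 85--110.

\bibitem[Tra16]{Tra16}
M.-H.~Tran, \emph{Weil-\'etale cohomology and special values of $L$-functions},
arXiv:1611.01720.

\end{thebibliography}

\end{document}
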